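\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Lexp}{\mathbb L^{\exp}}
\newcommand{\m}{\mathsf m}
\newcommand{\one}{\mathbf 1}

\title{A short proof of well-posedness for exponential growth BSDEs\\
driven by a marked point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Gu, Lin and Xu for backward stochastic differential equations (BSDEs) driven by a marked point process (MPP), with a convex or concave generator of exponential growth and an unbounded terminal condition. The proof uses one exponential estimate, a contraction in a weighted supremum norm, and one approximation. The integrand is recovered from the jumps of the solution, and the linear bound condition of the original theorem is not needed. The mean-reflected equation is then solved by a single contraction on $C[0,T]$.
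\end{abstract}

\textbf{MSC2020-classification:} 60G55; 60H10.

\tableofcontents

\section{Introduction}

The theory of nonlinear BSDEs begins with Pardoux and Peng \cite{PP}, who treated Lipschitz generators in a Brownian filtration. Kobylanski \cite{Kob} solved quadratic equations with bounded terminal conditions. Briand and Hu passed to terminal conditions with exponential moments, proving existence in \cite{BH06} and, for convex generators, uniqueness in \cite{BH08}. Their uniqueness proof estimates $Y-\theta Y'$ instead of $Y-Y'$ and is known as the $\theta$-method.

In the presence of jumps, the counterpart of quadratic growth is exponential growth in the jump integrand. Bounded solutions were obtained by Becherer \cite{Bech}, Morlais \cite{Mor} and Kazi-Tani, Possama\"i and Zhou \cite{KPZ}; see Jiang, Li and Shen \cite{JLS} for a recent mean-field version. For unbounded terminal conditions, El Karoui, Matoussi and Ngoupeyou \cite{EMN} proved existence, and Kaaka\"i, Matoussi and Tamtalini \cite{KMT} proved well-posedness for a class arising in robust utility maximization. Lipschitz equations driven by a general MPP were solved by Confortola and Fuhrman \cite{CF} and by Confortola, Fuhrman and Jacod \cite{CFJ}.

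This paper concerns the equation
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^T f(s,Y_s,U_s)\,dA_s-\int_t^T\!\int_E U_s(e)\,q(ds\,de),\qquad 0\le t\le T,
\end{equation}
where $q$ is the compensated measure of an MPP and $A$ is the compensator of its counting process. Gu, Lin and Xu \cite[Theorem 3.12]{GLX} showed that it has a unique solution when $f$ is convex or concave in $u$, has exponential growth and satisfies a linear bound condition, and the data have all exponential moments. Their proof starts from the $L^2$ theory of Lipschitz equations and passes to the limit three times: in a truncation of the inf-convolutions of $f$, in the inf-convolutions themselves, and in a truncation of the data. Moments of $U$ come from the Garsia--Neveu lemma, and each limit needs its own energy estimate for $U$.

We prove the same theorem, without the linear bound condition, as Theorem \ref{main}. The simplification comes from the fact that $U$ is the jump of $Y$ and that the number of jumps is square integrable. Bounds and convergence therefore pass directly from $Y$ to $U$, which has two consequences.
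\begin{itemize}
\item For bounded data, Picard iteration can be run in a \emph{supremum} norm. In that norm, convexity and the growth condition already make $f$ locally Lipschitz. Neither inf-convolutions nor the $L^2$ theory are needed.
\item For unbounded data, it is enough to make the first components $Y^n$ of an approximating sequence converge. This follows from the inequality that gives uniqueness. The integrands $U^n$ then converge pointwise, and dominated convergence finishes the proof.
\end{itemize}
Beyond elementary stochastic calculus, we use only the martingale representation theorem and Doob's inequality.

Several ingredients are known, although we prove them in the form needed here. That $Y$ determines $U$ through its jumps is pointed out in \cite[Section 2]{CFJ}. The bound $|U|\le2\|Y\|_\infty$ is used in \cite{Bech,Mor}, and our truncation for bounded data follows the idea of \cite[Theorem 3.5]{Bech}, where the truncated equation is solved by the $L^2$ theory. The exponential estimate is a version of those in \cite{BH06,BEK,EMN,GLX}. The $\theta$-method and the device of stopping the generator are from \cite{BH08}, and the $\theta$-method is used to produce Cauchy sequences in \cite{FHT,HTW,GLX}.

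We also reprove the second result of Gu, Lin and Xu \cite[Theorem 4.2]{GLX}, on equations with mean reflection in the sense of Briand, Elie and Hu \cite{BEH}. Following Hu, Moreau and Wang \cite{HMW}, they iterate on the process $Y$ and join exponential estimates over short time intervals. We iterate on the deterministic reflecting term instead, and obtain a contraction on the whole interval.

Section \ref{sec2} fixes the notation and the assumptions. Section \ref{sec3} proves the main theorem, and Section \ref{sec4} treats mean reflection. Appendix \ref{app}, which the proofs do not use, contains an example that clarifies the convexity assumption.

\section{Preliminaries}\label{sec2}

Let $(T_i,\zeta_i)_{i\ge1}$ be a nonexplosive MPP on a complete probability space $(\Omega,\mathcal F,\PP)$, with marks in a Borel space $E$. Thus the times $T_i>0$ increase strictly while finite and tend to infinity. We write $\mu=\sum_{T_i<\infty}\delta_{(T_i,\zeta_i)}$ and $N_t=\mu((0,t]\times E)$. The filtration $(\mathcal F_t)$ is the completed filtration generated by $\mu$, and $\E_t=\E[\,\cdot\mid\mathcal F_t]$. The compensator of $\mu$ is $\nu(dt\,de)=\phi_t(de)\,dA_t$, where $\phi$ is a predictable probability kernel, and $q=\mu-\nu$.

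The horizon $T<\infty$ is fixed. We abbreviate $\int_{(t,T]\times E}C_s(e)\,q(ds\,de)$ to $\int_t^TC\,dq$, and likewise for $\mu$ and $\nu$. When $\int_0^T|C|\,d\nu<\infty$ a.s., the $q$-integral is the pathwise difference of the other two. We use the following standard facts; see \cite[Section 2]{CF}.
\begin{itemize}
\item \emph{Compensation.} For predictable $C\ge0$, we have $\E\int_0^TC\,d\mu=\E\int_0^TC\,d\nu$. If $C$ is real valued and predictable with $\E\int_0^T|C|\,d\nu<\infty$, then $\int_0^\cdot C\,dq$ is a martingale.
\item \emph{Representation} \cite[Theorem 2.1]{CF}. Every c\`adl\`ag martingale on $[0,T]$ equals $M_0+\int_0^\cdot U\,dq$ for some predictable $U$ with $\E\int_0^T|U|\,d\nu<\infty$.
\end{itemize}

For a process $Y$, put $Y_*=\sup_{t\le T}|Y_t|$. We need the following spaces.
\begin{itemize}
\item $\Lexp$ is the vector space of random variables $X$ with $\E e^{p|X|}<\infty$ for all $p>0$.
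\item $\mathcal E$ and $S^\infty$ consist of the adapted c\`adl\`ag processes $Y$ with $Y_*\in\Lexp$ and with $Y_*$ essentially bounded, respectively.
\item $H^{2,p}_\nu$ consists of the predictable fields $U$ with $\E\big[(\int_0^T|U|^2d\nu)^{p/2}\big]<\infty$.
\item $L^\infty(\m)$ consists of the predictable fields that are essentially bounded for the measure $\m=\PP(d\omega)\nu(\omega,dt\,de)$ on $\Omega\times[0,T]\times E$.
\end{itemize}
Fields that agree $\m$-a.e.\ are identified. For $U\in H^{2,p}_\nu$ we choose a representative with $U_t\in L^2(\phi_t)$ for all $(\omega,t)$.

For $0\le X\in\Lexp$, define $\Lambda(X)=\sup_{t\le T}\log\E_t[e^X]$. Doob's inequality gives $\E e^{p\Lambda(X)}\le4\,\E e^{pX}$ for $p\ge2$. With Jensen's inequality, this yields
\begin{equation}\label{doob}
\Lambda(X)\in\Lexp,\qquad \E\Lambda(X)\le\tfrac12\log\big(4\,\E e^{2X}\big).
\end{equation}

Set $j_\lambda(t,u)=\int_E(e^{\lambda u}-1-\lambda u)\,d\phi_t\in[0,\infty]$. The assumptions, with their labels, are those of \cite{GLX}.

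\medskip
\noindent\textbf{(H1)} $A$ is continuous and $a:=\|A_T\|_\infty<\infty$.

\medskip
\noindent\textbf{(H2)} Each $f(\omega,t,y,\cdot)$ is a real function on $L^2(\phi_t(\omega))$. For $U\in H^{2,2}_\nu$, the map $(\omega,t,y)\mapsto f(\omega,t,y,U_t(\omega))$ is $\mathrm{Prog}\otimes\mathcal B(\R)$-measurable.

\medskip
\noindent\textbf{(H3)} There are constants $\beta\ge0$, $\lambda>0$ and a progressive process $\alpha\ge0$ such that, outside a $\PP$-null set and for all $t,y,y',u$:
\begin{enumerate}
\item[(a)] $f(t,\cdot,\cdot)$ is continuous on $\R\times L^2(\phi_t)$;
\item[(b)] $|f(t,y,u)-f(t,y',u)|\le\beta|y-y'|$;
\item[(c)] $-\alpha_t-\beta|y|-\lambda^{-1}j_\lambda(t,-u)\le f(t,y,u)\le\alpha_t+\beta|y|+\lambda^{-1}j_\lambda(t,u)$;
\item[(d)] $\xi$ is $\mathcal F_T$-measurable and $|\xi|+\int_0^T\alpha\,dA\in\Lexp$;
\item[(e)] the functions $f(t,y,\cdot)$ are all convex, or are all concave.
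\end{enumerate}

\begin{remark}\label{remH}
The theorem in \cite{GLX} has a further assumption \textup{(H4)}: for some constant $C_0$, the difference $f(t,0,u)-f(t,0,0)$ is at least $-C_0\|u\|_{L^2(\phi_t)}$ in the convex case, and at most $C_0\|u\|_{L^2(\phi_t)}$ in the concave case. We do not assume it. Condition \textup{(e)} is stated as it is used in \cite{GLX}, with one alternative holding throughout. If the alternative may change with $t$, uniqueness is false; see Appendix \ref{app}.
\end{remark}

\section{Exponential growth BSDE}\label{sec3}

Assumption (H1) is in force throughout, and we set
\[
c=e^{2\beta a}.
\]
Multiplying $Y,U,\xi,\alpha$ by $\lambda$ and replacing $f$ by $\lambda f(t,y/\lambda,u/\lambda)$ reduces the problem to $\lambda=1$. Changing the signs of $Y,U,\xi$ and replacing $f$ by $-f(t,-y,-u)$ turns a concave generator into a convex one. Both operations preserve (H2), (H3) and $\beta$. \emph{In the proofs of this section we therefore take $\lambda=1$ and $f$ convex.} We write $j(u)$ for $j_1(t,u)$, and often omit $t$ from $f$.

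\subsection{A priori estimates}

\begin{definition}
A pair $(Y,U)$ is \emph{admissible with driver $F$} if $Y\in\mathcal E$, $U$ is predictable, $F$ is progressive, $\int_0^T|F|\,dA+\int_0^T|U|\,d\nu<\infty$ a.s., and
\[
Y_t=Y_T+\int_t^TF\,dA-\int_t^TU\,dq,\qquad0\le t\le T.
\]
It is a \emph{solution} of BSDE$(\xi,f)$ if moreover $Y_T=\xi$ and $F=f(Y,U)$.
\end{definition}

Admissible pairs form a vector space that is stable under stopping. Any pair in $\mathcal E\times H^{2,p}_\nu$ that satisfies \eqref{BSDE} is a solution in this sense. Conversely, the next lemma puts the integrand of every admissible pair in all the spaces $H^{2,p}_\nu$; in particular $f(Y,U)$ is well defined.

\subsubsection{Estimate on $U$}

A property of a field holds \emph{at the jumps} if, almost surely, it holds at every point $(T_i,\zeta_i)$ with $T_i\le T$. For an admissible pair, $Y$ has finite variation and, since $A$ is continuous, it can jump only at the times $T_i$, with
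\begin{equation}\label{jump}
\Delta Y_{T_i}=U_{T_i}(\zeta_i).
\end{equation}

\begin{lemma}\label{lemU}
\begin{enumerate}
\item[(i)] A property defined by a predictable set holds $\m$-a.e.\ if and only if it holds at the jumps.
\item[(ii)] If $V\ge0$ is predictable and $V\le X$ at the jumps for some $X\in\Lexp$, then $\E\int_0^Te^{pV}d\nu<\infty$ for all $p>0$.
\item[(iii)] If $(Y,U)$ is admissible, then $\E\int_0^Te^{p|U|}d\nu<\infty$ and $U\in H^{2,p}_\nu$ for all $p\ge1$. If also $|Y|\le w$ for a continuous adapted process $w$, then $|U|\le2w$ $\m$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is compensation applied to an indicator. Compensation also gives $\E N_T\le a$ and
\[
\E N_T^2=\E\int_0^T(2N_{s-}+1)\,dA_s\le a(2a+1).
\]
Hence $\E\int_0^Te^{pV}d\nu=\E\int_0^Te^{pV}d\mu\le\E[N_Te^{pX}]<\infty$, which is (ii).

For (iii), \eqref{jump} shows that $|U|\le2Y_*$ at the jumps, so (ii) applies. For $p\ge2$, H\"older's inequality gives $(\int_0^T|U|^2d\nu)^{p/2}\le a^{p/2-1}\int_0^T|U|^pd\nu$, so $U$ lies in every $H^{2,p}_\nu$. The last assertion follows from \eqref{jump} and (i).
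\end{proof}

\subsubsection{Estimate on $Y$}

\begin{lemma}\label{lemY}
Let $(Y,U)$ be admissible with driver $F\le h+\beta|Y|+j(U)$, where $h\ge0$ is progressive and $\int_0^Th\,dA\in\Lexp$. Then
\[
Y_t\le\log\E_t\exp\Big\{cY_T^++c\int_t^Th\,dA\Big\},\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}
Put
\[
\eta_t=\exp\Big\{\beta a+\beta\int_0^t\operatorname{sgn}(Y)\,dA\Big\}\in[1,c],\qquad X_t=\eta_tY_t+c\int_0^th\,dA.
\]
Then $X\in\mathcal E$, and the chain rule for paths of finite variation gives
\[
de^{X_t}=e^{X_{t-}}\big[\eta_t(\beta|Y_t|-F_t)+ch_t+j(\eta_tU_t)\big]dA_t+\int_Ee^{X_{t-}}\big(e^{\eta_tU_t(e)}-1\big)\,q(dt\,de).
\]
Since $j$ is convex, $j(0)=0$ and $\eta\ge1$, we have $j(\eta U)\ge\eta j(U)$. The bracket is therefore nonnegative. At the jumps, the integrand of the last term equals $\Delta e^X$, whose absolute value is at most $e^{X_*}$. As $\E[N_Te^{X_*}]<\infty$, that term is a martingale. Thus $e^{X_t}\le\E_te^{X_T}$, and so
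\[
\eta_tY_t\le\log\E_t\exp\Big\{cY_T^++c\int_t^Th\,dA\Big\}.
\]
The right side is nonnegative and $\eta_t\ge1$, which proves the claim.
\end{proof}

If $(Y,U)$ is a solution for a generator satisfying (H3)(c) with $\lambda=1$, we may apply the lemma to both $(Y,U)$ and $(-Y,-U)$. This gives
\begin{equation}\label{apriori}
Y_*\le\Lambda\Big(c|\xi|+c\int_0^T\alpha\,dA\Big).
\end{equation}
Convexity of the generator is not needed for this bound.

\subsection{Comparison theorem}

The next inequality is the $\theta$-method, written with $r=1/(1-\theta)$. It will give both uniqueness and the convergence of the approximations. The perturbation $g$ is needed only for Section \ref{sec4}.

\begin{prop}\label{theta}
Assume \textup{(H1)--(H3)}, with $\lambda=1$ and $f$ convex. Let $(Y,U)$ and $(Y',U')$ be admissible with drivers
\[
F\le f(Y,U)+g,\qquad F'\ge f(Y',U'),
\]
where $g\ge0$ is bounded and progressive. Let $Y'_*\le S\in\Lexp$ and put $R=(1+2\beta a)S+\int_0^T\alpha\,dA$. Then, for every $r\ge1$ and $t\le T$,
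\begin{equation}\label{eqtheta}
r(Y_t-Y'_t)\le S+\log\E_t\exp\Big\{cR+cr(Y_T-Y_T')^++cr\int_t^Tg\,dA\Big\}.
\end{equation}
\end{prop}

\begin{proof}
The pair $D=Y'+r(Y-Y')$, $W=U'+r(U-U')$ is admissible with driver $rF-(r-1)F'$. Since $U=(1-\frac1r)U'+\frac1rW$, the Lipschitz condition and convexity give
\[
rf(Y,U)\le\beta|D-Y'|+rf(Y',U)\le\beta|D-Y'|+(r-1)f(Y',U')+f(Y',W).
\]
By (H3)(c), it follows that
\[
rF-(r-1)F'\le(\alpha+2\beta|Y'|+rg)+\beta|D|+j(W).
\]
Apply Lemma \ref{lemY} to $(D,W)$, and note that $D_T^+\le S+r(Y_T-Y'_T)^+$ and $r(Y_t-Y'_t)\le S+D_t$.
\end{proof}

\begin{corollary}\label{comparison}
Let $(\xi,f)$ and $(\xi',f')$ satisfy \textup{(H1)--(H3)}, and let $(Y,U)$ and $(Y',U')$ be corresponding solutions.
\begin{enumerate}
\item[(i)] If $\xi\le\xi'$ and $f\le f'$, then $Y\le Y'$.
\item[(ii)] BSDE$(\xi,f)$ has at most one solution.
\item[(iii)] Suppose that $\xi=\xi'$, that $f$ and $f'$ share the constants $\beta,\lambda$ and are both convex or both concave, and that $|f-f'|\le g$ for a bounded progressive process $g$. Then
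\[
|Y_t-Y'_t|\le c\,\Big\|\int_t^Tg\,dA\Big\|_\infty,\qquad0\le t\le T.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In Proposition \ref{theta}, suppose that $Y_T\le Y'_T$. Dividing \eqref{eqtheta} by $r$ and letting $r\to\infty$ gives
\[
Y_t-Y'_t\le c\,\Big\|\int_t^Tg\,dA\Big\|_\infty.
\]
With $g=0$, this says that $F\le f(Y,U)$, $F'\ge f(Y',U')$ and $Y_T\le Y'_T$ imply $Y\le Y'$. That statement also holds for concave $f$, since the change of signs only exchanges the two pairs. This proves (i). By (i), two solutions of the same equation have the same $Y$, and Lemma \ref{lemU}(iii), applied to their difference with $w=0$, shows that they have the same $U$. For (iii), use the displayed inequality with $f'$ as the generator, and then exchange the two solutions.
\end{proof}

\subsection{Existence with bounded data}

\begin{thm}\label{bounded}
Assume \textup{(H1)--(H3)} and that $|\xi|+\int_0^T\alpha\,dA$ is bounded. Then BSDE$(\xi,f)$ has a solution.
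\end{thm}

\begin{proof}
Let $b=c\,\||\xi|+\int_0^T\alpha\,dA\|_\infty$, let $\pi$ be the projection of $\R$ onto $[-2b,2b]$, and set
\[
\hat f(t,y,u)=f(t,\pi(y),\pi\circ u).
\]
Because $|\pi(y)|\le|y|$ and $j(\pm\pi\circ u)\le j(\pm u)$, the generator $\hat f$ satisfies (H3)(c). It also satisfies (H2).

\medskip
\textbf{Step 1: $\hat f$ is Lipschitz in the supremum norm.}
Write $|u|_\infty$ for the norm of $L^\infty(\phi_t)$, and fix $|y|\le2b$. By (H3)(c),
\[
|f(t,y,v)|\le G_t:=\alpha_t+2\beta b+e^{2b+1}\qquad\text{when }|v|_\infty\le2b+1.
\]
Let $|u|_\infty,|u'|_\infty\le2b$ and $d=|u-u'|_\infty>0$. Then $v=u+(u-u')/d$ satisfies $|v|_\infty\le2b+1$ and $u=\frac d{1+d}v+\frac1{1+d}u'$. Convexity gives $f(t,y,u)-f(t,y,u')\le2G_td$. Hence, with $L=\beta+2G$,
\begin{equation}\label{lip}
|\hat f(t,y,u)|\le L_t,\qquad|\hat f(t,y,u)-\hat f(t,y',u')|\le L_t\max\{|y-y'|,|u-u'|_\infty\}
\end{equation}
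for all $y,y',u,u'$.

\medskip
\textbf{Step 2: Contraction.}
Since $\int_0^TL\,dA$ is bounded, the continuous adapted process $w_t=\exp\{-4\int_0^tL\,dA\}\le1$ is bounded away from zero. Thus $S^\infty\times L^\infty(\m)$ is a Banach space under the norm
\[
\|(y,u)\|=\max\big\{\|(y/w)_*\|_\infty,\ \|u/w\|_{L^\infty(\m)}\big\}.
\]
Given $(y,u)$ in this space, set
\[
Y_t=\E_t\Big[\xi+\int_t^T\hat f(y,u)\,dA\Big],
\]
and let $U$ represent the martingale $Y+\int_0^\cdot\hat f(y,u)\,dA$. Then $Y$ is bounded and $(Y,U)$ is admissible. By Lemma \ref{lemU}(iii), $U$ is bounded and is determined by $Y$. So $(y,u)\mapsto(Y,U)$ maps the space into itself.

If two inputs are at distance $\varepsilon$, then \eqref{lip} shows that their images satisfy
\[
|Y_t-Y'_t|\le\varepsilon\,\E_t\int_t^TLw\,dA\le\frac\varepsilon4w_t.
\]
By Lemma \ref{lemU}(iii), $|U-U'|\le\frac\varepsilon2w$ $\m$-a.e. The map is therefore a contraction, and its fixed point $(Y,U)$ solves BSDE$(\xi,\hat f)$.

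Finally, \eqref{apriori} gives $|Y|\le b$, and then $|U|\le2b$ $\m$-a.e. The truncation is thus inactive, and $(Y,U)$ solves BSDE$(\xi,f)$.
\end{proof}

\subsection{Existence with an unbounded terminal condition}

We can now prove the main theorem.

\begin{thm}\label{main}
Under \textup{(H1)--(H3)}, for every $p\ge1$, equation \eqref{BSDE} has a unique solution $(Y,U)$ in $\mathcal E\times H^{2,p}_\nu$. The solution does not depend on $p$, and $\E\int_0^Te^{p|U|}d\nu<\infty$ for all $p\ge1$.
\end{thm}

In particular, the processes $\int_0^\cdot(e^{\pm p\lambda U}-1)\,dq$ are martingales, as the notion of solution in \cite{GLX} requires.

\begin{proof}
By Corollary \ref{comparison} and Lemma \ref{lemU}, only existence remains. Define
\[
\tau_n=\inf\Big\{t:\int_0^t\alpha\,dA\ge n\Big\}\wedge T,\qquad B_n=\Big\{|\xi|+\int_0^T\alpha\,dA\ge n\Big\},
\]
\[
\xi_n=\xi\one_{B_n^c},\qquad f_n=\one_{[0,\tau_n]}f.
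\]
The events $B_n$ decrease to a null set. Outside $B_n$ we have $\tau_l=T$ and $\xi_l=\xi$ for all $l\ge n$.

The data $(\xi_n,f_n)$ satisfy (H2) and (H3) with $\alpha\one_{[0,\tau_n]}$ in place of $\alpha$, and $|\xi_n|+\int_0^{\tau_n}\alpha\,dA\le n$. Theorem \ref{bounded} provides a solution $(Y^n,U^n)$ of BSDE$(\xi_n,f_n)$. By \eqref{apriori} and \eqref{doob},
\[
Y^n_*\le S:=\Lambda\Big(c|\xi|+c\int_0^T\alpha\,dA\Big)\in\Lexp\qquad\text{for all }n.
\]

\medskip
\textbf{Step 1: Convergence of $Y^n$.}
Let $l,m\ge n$. On $[\tau_n,T]$ we have $|Y^l-Y^m|\le2S\one_{B_n}$. When stopped at $\tau_n$, the pairs $(Y^l,U^l)$ and $(Y^m,U^m)$ solve equations with the same generator $f_n$. Apply Proposition \ref{theta} to the stopped pairs, in both orders and with $g=0$. With $R$ as defined there, we obtain for every $r\ge1$
\[
\delta_n:=\sup_{l,m\ge n}(Y^l-Y^m)_*\le2S\one_{B_n}+\frac1r\Big(S+\Lambda\big(cR+2crS\one_{B_n}\big)\Big).
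\]
Take expectations and let $n\to\infty$. By \eqref{doob} and dominated convergence,
\[
\limsup_{n\to\infty}\E\delta_n\le\frac1r\Big(\E S+\tfrac12\log\big(4\,\E e^{2cR}\big)\Big).
\]
Since $r$ is arbitrary and $\delta_n$ is nonincreasing, $\delta_n\to0$ a.s. Thus $Y^n$ converges uniformly, almost surely, to an adapted c\`adl\`ag process $Y$ with $Y_*\le S$.

\medskip
\textbf{Step 2: Convergence of $U^n$.}
Let $U=\lim_nU^n$ on the predictable set where a finite limit exists, and $U=0$ elsewhere. By \eqref{jump} and Step 1, $U^n\to U$ at the jumps. By Lemma \ref{lemU}(i), the convergence also holds $\m$-a.e. The predictable field $V=\sup_n|U^n|$ is at most $2S$ at the jumps, so Lemma \ref{lemU}(ii) gives $\int_0^Te^V\,d\nu<\infty$ a.s.

\medskip
\textbf{Step 3: Passage to the limit.}
Fix $\omega$ outside a null set. For $dA$-a.e.\ $s$, we have $V_s\in L^2(\phi_s)$ and $U^n_s\to U_s$ $\phi_s$-a.e., so $U^n_s\to U_s$ in $L^2(\phi_s)$. Since $\tau_n=T$ for large $n$, (H3)(a) and (H3)(c) give
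\[
f_n(s,Y^n_s,U^n_s)\to f(s,Y_s,U_s),\qquad|f_n(s,Y^n_s,U^n_s)|\le\alpha_s+\beta S+\int_Ee^{V_s}\,d\phi_s.
\]
The bound is $dA$-integrable. For every $t$, dominated convergence therefore applies to $\int_t^Tf_n(Y^n,U^n)\,dA$, and also to $\int_t^TU^n\,d\nu$. The finite sums $\int_t^TU^n\,d\mu$ converge by Step 2, and $\xi_n=\xi$ for large $n$. Hence $(Y,U)$ is a solution of BSDE$(\xi,f)$.
\end{proof}

\begin{remark}
The argument uses that the martingale part is determined by the finitely many jumps of $Y$. It does not address the variants with an additional Brownian term that are sketched in \cite[Remarks 3.14 and 3.15]{GLX}.
\end{remark}

\section{Mean-reflected BSDE}\label{sec4}

Let $\mathcal A_D$ be the set of deterministic nondecreasing c\`adl\`ag functions $K$ on $[0,T]$ with $K_0=0$. We consider
\begin{equation}\label{MR}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,U_s)\,dA_s-\int_t^TU\,dq+K_T-K_t,&&0\le t\le T,\\
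&\E[\ell(t,Y_t)]\ge0\ \text{ for all }t,\qquad\int_0^T\E[\ell(t,Y_{t-})]\,dK_t=0.
\end{aligned}\right.
\end{equation}
The additional assumptions are again taken from \cite{GLX}.

\medskip
\noindent\textbf{(H1$'$)} $A$ is continuous and $\|A_t-A_s\|_\infty\le\rho(|t-s|)$, where $\rho$ is a finite, continuous, increasing deterministic function with $\rho(0)=0$.

\medskip
\noindent\textbf{(H5)} The function $\ell:\Omega\times[0,T]\times\R\to\R$ is measurable, continuous in $(t,y)$ and increasing in $y$, and $|\ell(t,y)|\le C(1+|y|)$ for a constant $C$.

\medskip
\noindent\textbf{(H6)} $\underline\kappa|y-y'|\le|\ell(t,y)-\ell(t,y')|\le\overline\kappa|y-y'|$ for constants $0<\underline\kappa\le\overline\kappa$.

\medskip
The constraint at $t=T$ reads $\E[\ell(T,\xi)]\ge0$. This necessary condition is left implicit in \cite{GLX}; we state it, as in \cite{HMW}.

\begin{thm}\label{thmMR}
Assume \textup{(H1$'$), (H2), (H3), (H5), (H6)} and $\E[\ell(T,\xi)]\ge0$. For every $p\ge1$, equation \eqref{MR} has a unique solution $(Y,U,K)$ in $\mathcal E\times H^{2,p}_\nu\times\mathcal A_D$, and this solution does not depend on $p$.
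\end{thm}

We use Skorokhod's lemma \cite[Lemma VI.2.1]{RY} with time reversed. It states that, for $z\in C[0,T]$ with $z_T\le0$, there is exactly one continuous nonincreasing function $k\ge z$ such that $k_T=0$ and $dk$ is carried by $\{k=z\}$, namely $k_t=\max_{t\le s\le T}z_s^+$.

\begin{proof}
\textbf{Step 1: Reduction to a deterministic fixed point.}
For a deterministic c\`adl\`ag function $k$, the generator $f^k(t,y,u)=f(t,y+k_t,u)$ satisfies (H2) and (H3), with $\alpha+\beta k_*$ in place of $\alpha$. Let $(y^k,u^k)$ be the solution of BSDE$(\xi,f^k)$ given by Theorem \ref{main}. For $K\in\mathcal A_D$ and $k=K_T-K$, the first line of \eqref{MR} is equivalent to $(Y,U)=(y^k+k,u^k)$.

Put $\Phi^k(t,x)=\E[\ell(t,y^k_t+x)]$. At each fixed time $t$, the process $y^k$ is a.s.\ continuous, because $\E\Delta N_t=\E\Delta A_t=0$. By dominated convergence, $\Phi^k$ is continuous. It increases in $x$ with slope at least $\underline\kappa$, so $\Phi^k(t,\cdot)$ has a unique zero $z^k_t$, and
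\[
\underline\kappa|x-z^k_t|\le|\Phi^k(t,x)|\qquad\text{for all }x.
\]
Taking $x=z^k_s$ and letting $t\to s$ shows that $z^k$ is continuous. Taking $x=z^{k'}_t$ shows that
\begin{equation}\label{zlip}
|z^k_t-z^{k'}_t|\le\kappa\,\E|y^k_t-y^{k'}_t|,\qquad\kappa=\overline\kappa/\underline\kappa.
\end{equation}
Moreover $z^k_T\le0$, since $\E[\ell(T,\xi)]\ge0$.

We have $\E[\ell(t,Y_t)]=\Phi^k(t,k_t)$ and $\E[\ell(t,Y_{t-})]=\Phi^k(t,k_{t-})$. The second line of \eqref{MR} therefore says that $k\ge z^k$ and that $dK$ is carried by $\{t:k_{t-}=z^k_t\}$. This forces $K$ to be continuous, since a jump at $t$ would give $k_{t-}>k_t\ge z^k_t$. By Skorokhod's lemma, solutions of \eqref{MR} correspond one to one, through $K=k_0-k$, to fixed points of the map
\[
\Psi:C[0,T]\to C[0,T],\qquad\Psi(k)_t=\max_{t\le s\le T}(z^k_s)^+.
\]

\medskip
\textbf{Step 2: Contraction.}
For $\gamma>0$, equip $C[0,T]$ with the norm $\|k\|_\gamma=\max_te^{\gamma t}|k_t|$. We have $|f^k-f^{k'}|\le\beta|k-k'|$. Hence Corollary \ref{comparison}(iii) and \eqref{zlip} give, for any $h\in(0,T]$,
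\[
|z^k_t-z^{k'}_t|\le\kappa c\beta\,\|k-k'\|_\gamma\,\Big\|\int_t^Te^{-\gamma s}dA_s\Big\|_\infty\le\kappa c\beta\big(\rho(h)+ae^{-\gamma h}\big)e^{-\gamma t}\|k-k'\|_\gamma,
\]
where we split the integral at $(t+h)\wedge T$. Choose $h$ small, and then $\gamma$ large, so that $\kappa c\beta(\rho(h)+ae^{-\gamma h})\le\frac12$. Since $e^{-\gamma t}$ is decreasing, we obtain $\|\Psi(k)-\Psi(k')\|_\gamma\le\frac12\|k-k'\|_\gamma$. Thus $\Psi$ has exactly one fixed point.
\end{proof}

\appendix
\section{On the convexity condition}\label{app}

We show that uniqueness can fail if $f$ is convex at some deterministic times and concave at the others, even when all the remaining assumptions, including (H4), hold.

Let $E$ be a single point, let $N$ be a standard Poisson process, and take $T=\lambda=1$ and $\beta=0$. For $f(t,u)=g(t,u)-u$, the equation becomes
\[
dY_t=-g(t,U_t)\,dt+U_t\,dN_t,\qquad Y_1=\xi.
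\]
For $n\ge0$, set
\[
t_n=1-2^{-n},\quad I_n=(t_n,t_{n+1}],\quad y_n=(-1)^{n+1}(n+1),\quad u_n=y_{n+1}-y_n=(-1)^n(2n+3).
\]
Let $d_n$ be the continuous function that equals $t_{n+1}$ on $[0,t_n]$, vanishes on $[t_{n+1},1]$, and is affine on $I_n$. Its slope on $I_n$ is $-s_n$, where $s_n=2^{n+1}t_{n+1}$. On $I_n$ we have $2^{-n-2}\le d_{n+1}-d_n\le1$, so
\[
\rho_n(t):=\frac{s_n}{d_{n+1}(t)-d_n(t)}\qquad\text{satisfies}\qquad s_n\le\rho_n(t)\le2^{2n+3}\le e^{|u_n|}.
\]
On the predictable set $J_n=\{t\in I_n,\ N_{t-}=n\}$, define
\[
g(t,u)=\begin{cases}\rho_n(t)(u-u_n)^+,&n\text{ even},\\ \min\{\rho_n(t)(u-u_n),\,s_n\},&n\text{ odd},\end{cases}
\]
and let $g=0$ outside $\bigcup_nJ_n$. Then $f(t,\cdot)$ is convex for $t\in I_n$ with $n$ even, and concave for $t\in I_n$ with $n$ odd.

Let $\alpha=1+\sum_ns_n\one_{J_n}$ and $\xi=y_{N_1}$. The inequality $x^+\le e^x$ gives $-e^{-u}\le g\le e^u+\alpha-1$, which implies (H3)(c). Condition (H3)(d) holds because $|\xi|+\int_0^1\alpha\,dt\le2N_1+3$. The function $g(t,\cdot)$ is minimal at $u=0$ in the convex case and maximal there in the concave case, so (H4) holds with $C_0=1$.

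Writing $n=N_{t-}$, consider the two pairs
\[
(Y_t,U_t)=(y_{N_t},\,u_n),\qquad(Y'_t,U'_t)=\big(y_{N_t}+d_{N_t}(t),\ u_n+d_{n+1}(t)-d_n(t)\big).
\]
We have $g(t,U_t)=0$ and $g(t,U'_t)=s_n\one_{I_n}(t)=-\dot d_n(t)$ for a.e.\ $t$. Both pairs therefore solve the equation with terminal condition $\xi$. Both are admissible, since $Y_*,Y'_*\le N_1+2$. However, $Y'_0-Y_0=\frac12$.

\end{document}
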